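\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\theoremstyle{definition}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hfill\qed\medskip}

\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\title{Complexity of the Square Billiard with a Central One-Sided Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the directional complexity of the billiard in a square with a
one-sided mirror on its vertical axis. The linear formula stated by
Skripchenko and Troubetzkoy is false as written. We give a short elementary
proof of a corrected version, valid in every non-exceptional direction.
\end{abstract}
\maketitle

\section{Introduction}

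Let $\Pi$ be the square $[0,1/2]^2$ and let $I$ be the segment
$\{1/4\}\times[0,b]$, where $0<b<1/2$. A particle moves in straight lines in
$\Pi$ and bounces off its sides. The segment $I$ is a one-sided mirror: it
reflects a particle coming from the right and lets through a particle coming
from the left.

Tables of this kind go back to the work of M.~Boshernitzan and I.~Kornfeld
\cite{BK} on interval translation mappings. A.~Skripchenko and S.~Troubetzkoy
\cite{ST} observed that in a fixed direction this billiard has a double
rotation as a return map; for these maps see \cite{SIA}, \cite{BC}. More
general tables are treated in \cite{ST2}. The main result of \cite{ST}
(Theorem~4; we refer to the arXiv version throughout) concerns the complexity
$p(n)$ of the double rotation. It divides the non-exceptional directions into
three sets and asserts that
\begin{equation}\label{claim}
p(n)=n+1 \text{ on } A_1,\qquad
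p(n)=2n-C_\theta \text{ on } A_2,\qquad
p(n)=3n-C_\theta \text{ on } A_3,
\end{equation}
the last two for large $n$. The argument given there rests on an extension of
Cassaigne's formula for bispecial words \cite{C}.

We do not prove \eqref{claim}, because it is false: the set $A_1$ is empty,
the formula fails everywhere on $A_2$, and for almost every $(b,\theta)$ the
ratio $p(n)/n$ has an irrational limit (Corollary~\ref{cor}). Instead we
determine $p(n)$ exactly for large $n$, under the same hypotheses
(Theorem~\ref{main}). The same theorem gives two formulas which really are
linear: one for the complexity on the attractor, and one for the complexity of
trajectories of a given geometric length. We do not consider the other tables
studied in \cite{ST}.

The proof needs no bispecial words, and the only outside fact it uses is the
equidistribution of irrational rotations. We show that long words correspond
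to arcs, and we count the endpoints of these arcs. This is the usual method
for codings of rotations, see \cite{R}, \cite{AB}. The reduction to a double
rotation, the study of the preimages of the two singular points, and the
symmetry behind part 3) of the theorem come from \cite{ST}. The additional
point is that the preimages of a singular point form a block of consecutive
points in an orbit of a rotation, so they can be listed explicitly.

\section{The results}

Fix a direction $\theta\in(-\pi/2,\pi/2)$, which by reflection covers all
non-vertical directions. Unfold the vertical coordinate, so that heights lie
in $\T=\mathbb{R}/\Z$ and the mirror occupies the heights $[-b,b]$. Put
$$\alpha:=\tfrac12\tan\theta,\qquad c:=2b.$$
An \emph{excursion} is a piece of trajectory between consecutive visits to the
line $x=1/4$. All excursions have the same length, and each adds $\alpha$ to
the height. Move the origin of $\T$ so that the excursions ending on the
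mirror are those starting in $X_0:=[0,c)$, and let $X_1:=[c,1)$. Write $+$ for
an excursion in the right half of $\Pi$ and $-$ for one in the left half. Then
each excursion determines the next by
$$S(+,y)=\begin{cases}(+,y+\alpha)&\text{if } y\in X_0,\\
(-,y+\alpha)&\text{if } y\in X_1,\end{cases}
\qquad S(-,y)=(+,y+\alpha).$$
The first return map of $S$ to $\{+\}\times\T$ is the double rotation of
\cite{ST},
$$Ty=\begin{cases}y+\alpha&\text{if } y\in X_0,\\
y+2\alpha&\text{if } y\in X_1.\end{cases}$$

The \emph{code} $w(y)$ is defined by $T^ky\in X_{w(y)_k}$, $k\ge0$. As in
\cite{ST}, $p(n)$ is the number of words of length $n$ occurring in codes, and
$p^\infty(n)$ is the number occurring in codes of points of the
\emph{attractor} $\bigcap_k T^k\T$. We also code $S$, with the letters
$0,1,*$ for the sets $\{+\}\times X_0$, $\{+\}\times X_1$, $\{-\}\times\T$,
and write $q(n)$ for its complexity. In all three cases it suffices to count
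initial words of codes.

A direction is \emph{exceptional} if some trajectory joins an endpoint of $I$
to an endpoint of $I$. The tip of $I$ has unfolded heights $\pm b$, so in a
non-exceptional direction
\begin{equation}\label{N}
\alpha\notin\Q \quad\text{and}\quad c\notin\Z\alpha+\Z .
\end{equation}
Theorem~\ref{main} is proved for all $\alpha$ and $c\in(0,1)$ satisfying
\eqref{N}. In particular it does not matter that the length of $X_0$ is
written as $b$ in \cite{ST}. Define
$$\rho(y):=\min\{k\ge1: y-k\alpha\in X_0\},\qquad
\Omega:=\{y\in\T:\rho(y)\text{ is odd}\}.$$
For $e\in\{0,c\}$ let $r_e:=\rho(e)$, and let $\kappa$ be the number of odd
terms in the pair $(r_0,r_c)$.

The excursion $(+,e)$ ends at the tip of $I$. Followed backwards from the tip,
its trajectory makes $r_e$ excursions, alternately right and left, before it
meets $I$. Hence it meets the reflecting side exactly when $r_e$ is odd. So in
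the geometric description of the sets $A_i$ in \cite{ST}, which is the one
used in the proof there, $\theta\in A_{1+\kappa}$.

Finally, if $r_e$ is even let $N_e(n):=r_e/2$. If $r_e=2h+1$ is odd let
$$z_e:=c-e+r_e\alpha,\qquad N_e(n):=n+\sum_{0\le k<n-h}w(z_e)_k .$$

\begin{theorem}\label{main}
Let $\theta$ be non-exceptional. Then $\kappa\in\{1,2\}$, so $A_1$ is empty.
The attractor of $T$ is $\Omega$. It has a finite number $m$ of components,
and its length satisfies $1/2<|\Omega|<1$. For all sufficiently large $n$,

\smallskip\noindent
1) $p(n)=N_0(n)+N_c(n)$, and consequently
$\lim_{n\to\infty}p(n)/n=\kappa/|\Omega|$;\\
2) $p^\infty(n)=\kappa n+m$;\\
3) $q(n)=2\kappa n+(-1)^{r_0}r_0+(-1)^{r_c}r_c$.
\end{theorem}

Thus $p^\infty$ and $q$ are eventually linear, with slopes $1$ and $2$ on
$A_2$, and slopes $2$ and $4$ on $A_3$. For $p$ we obtain the following.

\begin{corollary}\label{cor}
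Formula \eqref{claim} fails for every $\theta\in A_2$, and for every
$\theta\in A_3$ with $|\Omega|\ne2/3$. If $1,b,\tan\theta$ are linearly
independent over $\Q$, then $\theta$ is non-exceptional and $\lim p(n)/n$ is
irrational.
\end{corollary}

The last statement excludes all three formulas in \eqref{claim}, however the
sets $A_i$ are defined.

\medskip\noindent{\bf Example 1.}
Let $c=1/2$ and $\alpha=\sqrt2-1$. Then $r_0=2$ and $r_c=1$, so
$\theta\in A_2$. One finds $\Omega=[2\alpha-\frac12,\alpha+\frac12)$, of
length $2-\sqrt2$. For large $n$ we get $p^\infty(n)=n+1$ and $q(n)=2n+1$,
while $p(n)/n\to1+1/\sqrt2$.

This example also locates the error in \cite{ST}. The proof there claims that,
by symmetry, once a singular point has two preimages under some iterate of $T$
it has two under all later iterates. But the points $x_j=c-j\alpha$,
$j=1,\dots,6$, are approximately
$0.086$, $0.672$, $0.257$, $0.843$, $0.429$, $0.015$, and so
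$$T^{-1}(c)=\{x_1,x_2\},\qquad T^{-2}(c)=\{x_3,x_4\},\qquad
T^{-3}(c)=\{x_5\}.$$
The symmetry compares trajectories at equal times of the flow. It is therefore
valid for $S$, but not for $T$, whose steps last one or two excursions.

\medskip\noindent{\bf Example 2.}
Let $c=9/10$ and $\alpha=\sqrt2-1$. Then $r_0=r_c=1$, so $\theta\in A_3$. The
set $\Omega$ is the complement of $X_1+\alpha$, and $p(n)/n\to20/9$.

\section{Words and arcs}

From now on we assume \eqref{N}. We first describe the attractor.

\begin{proposition}\label{attr}
The set $\Omega$ is a finite union of half-open arcs with endpoints in
$\{e+k\alpha: e\in\{0,c\},\,k\ge1\}$. It contains a neighborhood of $0$ or of
$c$, and $1/2<|\Omega|<1$. On $\Omega$ the map $T$ is the first return map of
the rotation by $\alpha$, and $T^L\T=\Omega$ for some $L$.
\end{proposition}

\begin{proof}
An irrational rotation visits any given arc within bounded time, so $\rho$ is
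bounded. Its level sets are Boolean combinations of the arcs $X_0+k\alpha$,
$k\ge1$, which gives the first statement. By \eqref{N}, neither $0$ nor $c$ is
an endpoint of $\Omega$. By the definition of $\rho$, the indicator function
$\chi$ of $\Omega$ satisfies
\begin{equation}\label{chi}
\chi(y+\alpha)=1-\chi(y)\,\mathbf{1}_{X_1}(y).
\end{equation}

Suppose that $\chi$ vanishes near both $0$ and $c$. Then the right side of
\eqref{chi} is continuous wherever $\chi$ is. So the finite set of
discontinuities of $\chi$ is mapped into itself by $y\mapsto y-\alpha$, and
must be empty. Thus $\chi\equiv0$, contradicting \eqref{chi}. Hence $\Omega$
contains a neighborhood of $0$ or of $c$, and so
$0<|\Omega\cap X_1|<|\Omega|$. Integrating \eqref{chi} gives
$|\Omega|=1-|\Omega\cap X_1|$, whence $1/2<|\Omega|<1$.

By \eqref{chi}, if $y\in X_0$ then $y+\alpha\in\Omega$, and if
$y\in\Omega\cap X_1$ then $y+\alpha\notin\Omega$ and $y+2\alpha\in\Omega$. So
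$T|_\Omega$ is the first return map, in particular a bijection of $\Omega$.
While a $T$-orbit stays in $X_1$ it follows the irrational rotation by
$2\alpha$. It therefore reaches $X_0$, and then $\Omega$, within bounded time.
\end{proof}

In particular $\kappa\ge1$, and $\Omega$ is the attractor. Note that $T$ is of
finite type, contrary to the remark after Theorem~4 in \cite{ST}.

Next we reduce counting words to counting points. Let
$$D_n:=\bigcup_{0\le k<n}T^{-k}\{0,c\},\qquad
E_n:=\bigcup_{0\le k<n}S^{-k}\{(+,0),(+,c)\}.$$
By \eqref{N} no singular point lies in the forward orbit of the other or
returns to itself. So in each union the preimages of the two points, at the
different times $k$, are pairwise disjoint.

\begin{proposition}\label{arcs}
Let $\varepsilon>0$. For all large $n$, the sets of points whose codes share a
given initial word of length $n$ are exactly the arcs into which $D_n$ cuts
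$\T$, and they have length at most $\varepsilon$. The same holds for $S$ and
$E_n$. In particular $p(n)=\#D_n$ and $q(n)=\#E_n$ for large $n$.
\end{proposition}

\begin{proof}
Take $e\in\{0,c\}\cap\Omega$. We may assume that $2\varepsilon<\min(c,1-c)$
and $(e-\varepsilon,e+\varepsilon)\subset\Omega$. By Proposition~\ref{attr}
there is an $N$ such that every orbit segment $y,Ty,\dots,T^{N-1}y$ contains a
point $u\in(e-\varepsilon,e)$ and a point $v\in(e,e+\varepsilon)$.

Suppose that the codes of $y$ and $y+\delta$ agree in their first $n\ge N$
letters. For $k<n$ we then have $T^k(y+\delta)=T^ky+\delta$, and this point
lies in the same $X_i$ as $T^ky$. So the positively oriented arc from
$u+\delta$ to $v+\delta$ begins in the $X_i$ to the left of $e$ and ends in
the one to the right of $e$. It must therefore contain $e$. Hence $\delta$ is
within $\varepsilon$ of $0$.

An arc shorter than both $X_0$ and $X_1$ whose ends lie in the same $X_i$ is
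contained in that $X_i$. By induction on $k<n$, it follows that $T^k$
translates the short arc joining $y$ to $y+\delta$ into a single $X_i$. Thus
all points of this arc share their first $n$ letters, and each word defines an
arc of length at most $\varepsilon$.

Off $D_n$ the first $n$ letters are locally constant. If $y\in D_n$, say
$T^ky\in\{0,c\}$ with $k<n$ least, then $T^k$ is a translation near $y$, and
the letter with index $k$ changes at $y$. The code is continuous from the
right, so the arcs are half-open and their endpoints are exactly the points of
$D_n$.

In an $S$-code the first letter determines the sign, and no two consecutive
letters are $*$. Deleting the letters $*$ leaves $w(y)$ if the initial point
is $(+,y)$, and $w(y+\alpha)$ if it is $(-,y)$. So two points sharing their
first $2N$ letters lie on the same circle, at distance less than
$\varepsilon$. The last two paragraphs now apply to $S$, which is a
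translation on each of its three coding sets.
\end{proof}

\section{The proofs}

\begin{proofof}{Theorem \ref{main}}
The statements about $\kappa$ and $\Omega$ are contained in
Proposition~\ref{attr}. By Proposition~\ref{arcs} it remains to count
preimages. Fix $e\in\{0,c\}$ and put $r:=r_e$ and $x_j:=e-j\alpha$, $j\in\Z$.
These points are distinct, $x_1,\dots,x_{r-1}\in X_1$ and $x_r\in X_0$.

\smallskip
1) Let $B(i,i'):=\{x_j: i\le j<i'\}$ and
$$G(i):=\begin{cases}i+1&\text{if } x_{i+1}\in X_0,\\
i+2&\text{if } x_{i+1}\in X_1.\end{cases}$$
The map $T$ lowers the index by $1$ on $X_0$ and by $2$ on $X_1$. So $Tx_j$
has index at least $i$ if and only if $j\ge G(i)$; only the case $j=i+1$ needs
checking. Every preimage of an $x_j$ is $x_{j+1}$ or $x_{j+2}$, hence
\begin{equation}\label{block}
T^{-1}B(i,i')=B(G(i),G(i')).
\end{equation}
Now $G(i)=i+2$ for $0\le i\le r-2$, and $G(r-1)=r$. Starting from
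$\{e\}=B(0,1)$, we get $T^{-k}(e)=B(2k,2k+1)$ as long as $2k<r$.

If $r$ is even, the last of these sets is $B(r-2,r-1)$, and its preimage
$B(r,r)$ is empty. So $e$ contributes $r/2$ points to $D_n$ for large $n$.

If $r=2h+1$, the last of these sets is $T^{-h}(e)=B(r-1,G(r-1))$. By
\eqref{block},
$$T^{-h-k}(e)=B\big(G^k(r-1),G^{k+1}(r-1)\big)\qquad(k\ge0).$$
For $i\ge0$ put $\zeta_i:=c-x_{i+1}=c-e+(i+1)\alpha$. By \eqref{N},
$x_{i+1}\notin\{0,c\}$, so $\zeta_i$ and $x_{i+1}$ lie in the same one of
$X_0,X_1$. Therefore $G(i)-i=1+w(\zeta_i)_0$ and $T\zeta_i=\zeta_{G(i)}$.
Since $\zeta_{r-1}=z_e$, this gives
$$\#T^{-h-k}(e)=1+w(z_e)_k .$$
Summing over the levels below $n$, we see that $e$ contributes $N_e(n)$ points
to $D_n$. This proves the formula for $p(n)$.

For the limit, let $y\in\Omega$ and $M_k:=k+w(y)_0+\dots+w(y)_{k-1}$, so that
$T^ky=y+M_k\alpha$. As $T|_\Omega$ is the first return map, exactly $k$ of the
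points $y+j\alpha$, $0\le j<M_k$, lie in $\Omega$. By equidistribution
$M_k/k\to1/|\Omega|$. The orbit of $z_e$ enters $\Omega$, so
$N_e(n)/n\to1/|\Omega|$ whenever $r_e$ is odd.

\smallskip
2) Since $T$ maps $\Omega$ bijectively onto itself, $\Omega\cap T^{-k}(e)$ is
one point if $e\in\Omega$ and is empty otherwise. Thus
$\#(D_n\cap\Omega)=\kappa n$. By \eqref{N} no endpoint of $\Omega$ lies in
$D_n$. For large $n$ the arcs of Proposition~\ref{arcs} are shorter than every
gap of $\Omega$. Then no arc meets two components of $\Omega$, and a component
containing $d$ points of $D_n$ meets exactly $d+1$ arcs. Summing over the $m$
components gives $p^\infty(n)=\kappa n+m$.

\smallskip
3) The set $S^{-k}(+,e)$ lies in $\{\pm\}\times\{x_k\}$. The map $S$ exchanges
the two signs over a point of $X_1$, and sends both to $+$ over a point of
$X_0$. Hence for $k<r$ this set is a single point, of sign $(-1)^k$. For
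$k\ge r$ it consists of both points if $r$ is odd, and is empty if $r$ is
even. So for $n\ge r$ the contribution of $e$ to $E_n$ is $2n-r$ in the first
case and $r$ in the second.
\end{proofof}

\begin{proofof}{Corollary \ref{cor}}
On $A_2$ the limit of $p(n)/n$ is $1/|\Omega|<2$. On $A_3$ it is $2/|\Omega|$,
which equals $3$ only if $|\Omega|=2/3$.

Suppose that $1,b,\tan\theta$ are linearly independent over $\Q$. The
endpoints of $I$ have unfolded heights $0,\pm b$, so a trajectory joining two
of them would give $k\alpha\in\Z b+\Z$ for some $k\ge1$. Hence $\theta$ is
non-exceptional. By Proposition~\ref{attr}, $|\Omega|=i+j\alpha+kc$ with
integers $i,j,k$, and $(j,k)\ne(0,0)$ because $0<|\Omega|<1$. So $|\Omega|$ is
irrational, and so is $\kappa/|\Omega|$.
\end{proofof}

\end{document}
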